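# QUANTUM REFERENCE FRAMES AND THE OPTIMAL ACCURACY OF RELATIVISTIC TIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free reference frame (RF) of finite mass is a wave packet, so its clocks have no sharp rate. We determine how well such a frame can keep the time of another frame when the clock mechanism, the initial state and the internal measurement are all arbitrary. For energy at most $E$ and initial position spread $R$, the relative error is at least $C(\hbar c/ER)^2$, up to an explicit correction that is small when $ER\gg\hbar c$. The constant $C$ is optimal. It is fixed by an eigenvalue of a quartic oscillator and lies between $0.688$ and $0.822$. No expansion in $1/c$ is used. For long runs the least error is found exactly, as a function of a Lorentz invariant measure of localization. The same constant governs the proper time operator between two quantum RFs and the time coordinate of any Poincaré covariant event.

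## 1 Introduction

Aharonov and Kaufherr observed that a frame attached to a body of finite mass must itself be treated as a quantum system [1]. Mayburov carried this idea into relativity [2]. For two clock models he found that the proper time of such a frame, seen at time $t$ of another frame, is an operator with a growing dispersion:

$$
\hat\tau=Bt+\hat\tau(0),\qquad B=\frac{M}{\sqrt{M^2+\mathbf p^2}},\qquad D(\tau)=D(B)\,t^2+\bar G\,t+D_0 . \tag{1}
$$

Here $M$ is the mass operator, $\bar G$ and $D_0$ are constants, and $\hbar=c=1$. Formula (1) does not say how small $D(B)$ can be made. Nor does it exclude that another mechanism, an entangled preparation or a better measurement removes the growth.

Several parts of this problem have been studied. Salecker and Wigner estimated the effect of packet spreading on a clock [3]. Sinha and Samuel estimated a limit on clock stability from position and momentum uncertainty, through redshift and time dilation [4]. Smith and Ahmadi obtained a proper time–mass uncertainty relation [5]. Khandelwal, Lock and Woods computed the loss of precision of a general clock at order $c^{-4}$, for an initial product state [6]. Superposed proper times of quantum RFs are treated in [7], well localized entangled states in [8], and gravitational limits in [9].

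The closest result is that of Mattei and Castro-Ruiz [10]. In a low energy expansion, and for noncontractive packets, they obtain $\Delta x(t)\,t_\perp\ge(\pi/2m)\sqrt{t/\bar m}$. Here $t_\perp$ is the orthogonalization time of the clock, and $m,\bar m$ are its rest and mean masses. They suggest that this is a weak form of a tighter trade-off. Since their packets obey $\Delta x(t)^2\ge t/\bar m$, their relation never forces $t_\perp$ above the Compton time $\pi/2m$.

Our aim is the optimal trade-off for the r.m.s. error $\delta(t)$ with which a frame knows $t$. It will be shown that for every clock, state and internal measurement, and every running time $t_0\ge R$,

$$
\sup_{t_0/2\le t\le t_0}\frac{\delta(t)}{t}\ \ge\ \frac{C}{E^2R^2+16\pi^2}, \tag{2}
$$

and that $C$ cannot be increased. The error floor thus grows linearly in time. We also solve the long run problem exactly at every degree of localization. To our knowledge neither result has been obtained before.

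The rest of this section specifies the model. Section 2 introduces $C$ in the nonrelativistic setting. Section 3 contains the relativistic results, first in a classical RF and then between two quantum RFs. Section 4 discusses their scope.

Our first assumption is that the frame is free. Its states belong to $L^2(\mathbb R^3,d^3p;\mathcal K)$, where the separable space $\mathcal K$ contains all internal degrees of freedom, including ancillas and records. The mass $M\ge m>0$ is any self-adjoint operator on $\mathcal K$. We put

$$
H=\sqrt{M^2+\mathbf p^2},\quad \mathbf v=\mathbf p/H,\quad \mathbf X=i\nabla_p,\quad
\mathbf N=\tfrac12(H\mathbf X+\mathbf XH),\quad \mathbf J=\mathbf X\times\mathbf p .
$$

The state $\Psi_t=e^{-iHt}\Psi$ is normalized, and $H\Psi$ and $H\mathbf X\Psi$ are assumed to have finite norm. It may be entangled in any way. Mixed states are included by adjoining a purifying system to $\mathcal K$.

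Our second assumption is that the time is read from inside the frame. A *readout* is any positive operator valued measure (POVM) $\Pi$ on the real line that acts on $\mathcal K$ and does not depend on $t$. Its outcome $a$ is the estimate of $t$, and

$$
\delta(t)^2=\int (a-t)^2\,\langle\Psi_t,\Pi(da)\Psi_t\rangle .
$$

The readout need not be covariant or unbiased, so any calibration is allowed.

Localization at $t=0$, about an arbitrary spatial origin, is measured by

$$
R=\|\mathbf X\Psi\|,\qquad Q=\|H\mathbf X\Psi\|^2,\qquad n=\|\mathbf N\Psi\|^2-\|\mathbf J\Psi\|^2 .
$$

For a spinless frame $\mathbf N,\mathbf J$ are the Lorentz generators, and $n$ is the mean of a Casimir operator. If $\mathcal K$ carries spin, they denote the orbital parts. Since $\mathbf N=H\mathbf X+i\mathbf v/2$ and $\operatorname{Re}\langle\nabla_p\Psi,\mathbf p\Psi\rangle=-3/2$,

$$
\|\mathbf N\Psi\|^2=Q-\tfrac32+\tfrac14\|\mathbf v\Psi\|^2 . \tag{3}
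$$

If the energy distribution is supported below $E$, then $n<Q\le E^2R^2$.

## 2 Localization and Clock Rate

As an illustration, release a heavy frame of mass $m$ in a spherical packet. Its clocks run at the rate $B\approx1-y^2/2$, where $y=|\mathbf p|/m$. The mean rate can be calibrated away, but its spread cannot. If $w(y)$ is the reduced radial wave function, then $m^2R^2=\|w'\|^2$, and the spread of $B$ is approximately that of $y^2/2$. This suggests the definition

$$
C=\inf\ \|w'\|^2\,\big\|(\tfrac12y^2-\beta)w\big\| , \tag{4}
$$

over $\beta\in\mathbb R$ and real $w\in C_c^\infty(0,\infty)$ with $\|w\|=1$. The proofs below use only this definition.

Write $K=\|w'\|^2$ and $\sigma=\|(\frac12y^2-\beta)w\|$. A dilation of $w$, with $\beta$ rescaled, changes $K+\sigma^2$ into $Ks^2+\sigma^2s^{-4}$. The minimum over $s$ is $3(K\sigma/2)^{2/3}$. Hence

$$
C=2(\Lambda/3)^{3/2},
$$

where $\Lambda$ is the minimum over $\beta$ of the lowest Dirichlet eigenvalue of $-\partial_y^2+(\frac12y^2-\beta)^2$ on the half line. Equivalently, $\Lambda$ is the minimum of the second eigenvalue of Montgomery's quartic oscillator on the line [11, 12].

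We can enclose $C$ by elementary means. Integration by parts gives

$$
\langle y\rangle=-2\int(\tfrac12y^2-\beta)\,ww'\,dy\le2\sigma\sqrt K . \tag{5}
$$

The lowest Dirichlet eigenvalue of $-\partial_y^2+y$ is $|a_1|=2.3381\ldots$, where $a_1$ is the first zero of the Airy function. Thus $Ks^2+\langle y\rangle/s\ge|a_1|$ for all $s>0$. Minimizing over $s$, as in the time–energy relation of [13], gives $\frac12\sqrt K\langle y\rangle\ge(|a_1|/3)^{3/2}$. By (5) this is a lower bound for $K\sigma$.

For an upper bound take $w\propto ye^{-y^3/2}$, which is a limit of allowed functions. It has $\langle y^j\rangle=\Gamma(1+j/3)$ and $K=\frac94\Gamma(7/3)$. Therefore

$$
0.688<\Big(\frac{|a_1|}{3}\Big)^{3/2}\le C\le\frac98\,\Gamma(\tfrac73)\sqrt{\Gamma(\tfrac73)-\Gamma(\tfrac53)^2}<0.822 . \tag{6}
$$

In particular $C^2<11/16$, which will be needed below. A spherical Gaussian gives $K\sigma=3\sqrt6/8\approx0.919$, more than 11% above the optimum.

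## 3 Relativistic Equations

The method is to regard the position of the frame, the true time and the reading as described by one amplitude on space-time. Lorentz boosts move this amplitude along hyperbolas and leave the reading unchanged. On each hyperbola a relativistic form of (4) applies, and we derive these forms first.

**Timelike hyperbolas.** For $\eta>0$ let $\gamma=\cosh\eta$, $v=\tanh\eta$, $B=1/\gamma$ and $d\nu=\sinh^2\!\eta\,d\eta$. Take a real $f\in C_c^\infty(0,\infty)$ normalized in $L^2(d\nu)$. Norms of expressions in $f$, and averages, refer to this measure. With $u=f\sinh\eta$, integration by parts gives

$$
\|f'\|^2=1+\int u'^2\,d\eta . \tag{7}
$$

Change the variable to $y=2\sinh(\eta/2)$. Then $\gamma=1+y^2/2$ and $dy/d\eta=q(y)=\sqrt{1+y^2/4}$. The function $w=u/\sqrt q$ is normalized in $L^2(dy)$. Since $qq'=y/4$,

$$
\int u'^2d\eta=\int\Big(q^2w'^2+\tfrac14y\,ww'+\tfrac14q'^2w^2\Big)dy\ \ge\ \|w'\|^2+\tfrac14\|yw'\|^2-\tfrac18 .
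$$

Put $Aw=yw'+w/2$, so that $\|yw'\|^2=\|Aw\|^2+\frac14$. Then

$$
\|f'\|^2\ge\|w'\|^2+\tfrac14\|Aw\|^2+\tfrac{15}{16}. \tag{8}
$$

Let $\beta=\langle y^2/2\rangle$ and let $\sigma$ be the standard deviation of $\gamma$. From $(yw^2)'=2wAw$ we get $\beta=-\int(\frac12y^2-\beta)\,wAw\,dy\le\sigma\|Aw\|$. Consequently

$$
\|\gamma f\|=\sqrt{\sigma^2+(1+\beta)^2}\le1+\sigma\sqrt{1+\|Aw\|^2}.
$$

Now use $C\le\sigma\|w'\|^2$, which is (4), and $C\sqrt x\le x/4+C^2$:

$$
C\|\gamma f\|\le\sigma\Big(\|w'\|^2+\tfrac14\|Aw\|^2+\tfrac14+C^2\Big)\le\sigma\|f'\|^2 .
$$

The last step follows from (8) and $C^2<11/16$. Restoring the normalization, we have for every real $b$

$$
C\,\|f\|^2\,\|\gamma f\|\le\|f'\|^2\,\|(\gamma-b)f\| . \tag{9}
$$

We also need an inequality for the relative error. Let $\|f\|=1$, $h=1-bB$ and $\epsilon=\|hf\|$. Applying (9) to $Bf$ gives

$$
C\langle B^2\rangle\le\epsilon\,\|(Bf)'\|^2 . \tag{10}
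$$

For any smooth $\chi$, integration by parts yields

$$
2\int\chi v\,ff'\,d\nu=-\big\langle v\chi'+(3-v^2)\chi\big\rangle . \tag{11}
$$

Take $\chi=h$, for which $vh'=v^2(1-h)$. Then (11) becomes $\langle v^2\rangle=-2\int hf\,[vf'+(\frac32-v^2)f]\,d\nu$, so

$$
\langle v^2\rangle\le2\epsilon W,\qquad W=\big\|vf'+(\tfrac32-v^2)f\big\| . \tag{12}
$$

The choices $\chi=B^2$ and $\chi=\frac32-v^2$ in (11) give

$$
\|(Bf)'\|^2=\|Bf'\|^2+\langle3B^2-2v^2B^2\rangle,\qquad
W^2=\|vf'\|^2+\big\langle2v^2B^2+\tfrac32v^2-\tfrac94\big\rangle .
$$

Since $B^2+v^2=1$, the sum of these is $\|f'\|^2+\frac34-\frac32\langle v^2\rangle$. Add $C$ times (12) to (10) and use $2CW\le W^2+C^2$. The result is $C\le\epsilon(\|f'\|^2+\frac34+C^2)$, and hence

$$
C\,\|f\|^3\le\Big(\|f'\|^2+\tfrac32\|f\|^2\Big)\,\|(1-b/\cosh\eta)f\| . \tag{13}
$$

**Spacelike hyperbolas.** Here the measure is $\cosh^2\!\eta\,d\eta$ on the whole line. For normalized real $f$ of compact support, (7) holds with $u=f\cosh\eta$. Write $\kappa=\int u'^2d\eta$, and let $\sigma$ be the standard deviation of $\sinh\eta$.

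Integration by parts gives $|\langle\sinh\eta\rangle|\le\langle\cosh\eta\rangle\le2\sigma\sqrt\kappa$. Hence $\langle\sinh^2\eta\rangle\le\sigma^2(1+4\kappa)\le\frac43\sigma^2(1+\kappa)^2$. As $C<\sqrt3/2$,

$$
C\,\|f\|^2\,\|f\sinh\eta\|\le\|f'\|^2\,\|(\sinh\eta-b)f\| . \tag{14}
$$

If $f$ is supported in $\eta>0$, put $h=1-b/\sinh\eta$ and note that $(h\tanh\eta)'=1-h\tanh^2\eta$. Multiplying by $u^2$ and integrating gives $1\le\|hf\|(1+2\sqrt\kappa)\le\|hf\|(2+\kappa)$. Thus

$$
\|f\|^3\le\big(\|f'\|^2+\|f\|^2\big)\,\|(1-b/\sinh\eta)f\| . \tag{15}
$$

Inequalities (9) and (13)–(15) extend to complex, locally absolutely continuous $f$ for which the norms are finite. For (15) we retain compact support in $\eta>0$. Indeed, passing to $|f|$ does not increase $\|f'\|$, and one can then cut off and mollify. In the timelike case a cutoff at $\eta\sim\rho$ costs $O(\int_0^{2\rho}|f|^2d\eta)$. This tends to zero because Hardy's inequality makes $\int_0^1|f|^2d\eta$ finite.

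**Finite running time.** By Naimark's theorem [14], any readout has the form $\Pi(I)=V^*\,1_{\{a(\omega)\in I\}}V$. Here $V:\mathcal K\to L^2(\Omega)$ is an isometry and $a$ is a real function on a measure space $\Omega$. Let $\psi(t,\mathbf x)\in\mathcal K$ be the Fourier transform of $\Psi_t$.

As in the van Trees method [15], we average over the true time. Take a real Lipschitz function $g$ with compact support in $t>0$ and $\int g^2dt=1$. Define

$$
f(t,\mathbf x,\omega)=g(t)\,\big(V\psi(t,\mathbf x)\big)(\omega).
$$

This is a unit vector of $L^2(\mathbb R^4\times\Omega)$, with square integrable space-time derivatives, and

$$
\|(1-a/t)f\|^2=\int g^2\,\frac{\delta(t)^2}{t^2}\,dt . \tag{16}
$$

The boost vector fields $\mathbf L=\mathbf x\,\partial_t+t\nabla_x$ commute with $V$. In momentum space $\mathbf x\psi$ is $e^{-iHt}(\mathbf X+t\mathbf v)\Psi$. Likewise $\mathbf L\psi$ is $e^{-iHt}\mathbf Y$, where

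$$
\mathbf Y=\nabla_p(H\Psi)=H\nabla_p\Psi+\mathbf v\Psi .
$$

Put $R(t)=\|(\mathbf X+t\mathbf v)\Psi\|$. Using $\int2gg'dt=0$ and $\int2tgg'dt=-1$, we find

$$
\|\mathbf Lf\|^2=\|\mathbf Y\|^2-\operatorname{Re}\langle\mathbf Y,\mathbf v\Psi\rangle+\int g'^2R(t)^2dt
=Q-\tfrac32+\int g'^2R(t)^2dt . \tag{17}
$$

The second equality uses $\operatorname{Re}\langle\mathbf Y,H\nabla_p\Psi\rangle=Q-\frac32$. The internal dynamics and the readout have both dropped out.

Write $\mathbf x=r\mathbf e$ with $|\mathbf e|=1$. Inside the light cone set $t=s\cosh\eta$ and $r=s\sinh\eta$. Outside set $t=s\sinh\eta$ and $r=s\cosh\eta$. The volume element is $s^3ds\,d\mathbf e$ times $\sinh^2\!\eta\,d\eta$ or $\cosh^2\!\eta\,d\eta$, respectively. In both regions $\partial_\eta=\mathbf e\cdot\mathbf L$, and

$$
|\mathbf Lf|^2=|\partial_\eta f|^2+\frac{t^2}{r^2}\,|\mathbf x\times\nabla_xf|^2 . \tag{18}
$$

For almost every $(s,\mathbf e,\omega)$ the function $f$ is locally absolutely continuous in $\eta$. So (13) or (15) applies with $b=a(\omega)/s$. On each hyperbola, therefore,

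$$
C^{2/3}\|f\|^2\le\Big(\|\partial_\eta f\|^2+\tfrac32\|f\|^2\Big)^{2/3}\Big(\|(1-a/t)f\|^2\Big)^{1/3}.
$$

Integrate over the hyperbolas and apply Hölder's inequality. With (18) this gives $C\le(\|\mathbf Lf\|^2+\frac32)\|(1-a/t)f\|$. Substituting (16) and (17) proves the first result.

**Theorem 1.** *For every mass operator, state and readout, and every $g$ as above,*

$$
\Big(\int g^2\,\frac{\delta(t)^2}{t^2}\,dt\Big)^{1/2}\ \ge\ \frac{C}{Q+\int g'^2R(t)^2\,dt}. \tag{19}
$$

Choose for $g$ a half period of a sine on $[t_1,t_2]$, and use $R(t)\le R+t$. Then

$$
\sup_{t_1\le t\le t_2}\frac{\delta(t)}t\ \ge\ \frac{C}{Q+\pi^2(R+t_2)^2/(t_2-t_1)^2}, \tag{20}
$$

which contains (2). Some interval of times is necessary, since a stopped clock is exact at one instant.

**Long runs.** We now find the exact optimum. Following a standard approach to sharp uncertainty relations [16], we express it through a ground state problem. With the timelike measure $d\nu$, and for $\lambda\ge0$, define

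$$
e(\lambda)=\inf_{b\in\mathbb R,\ \|\phi\|=1}\Big(\|(1-bB)\phi\|^2+\lambda\|\phi'\|^2\Big),\qquad
\epsilon_*(n)^2=\sup_{\lambda\ge0}\big(e(\lambda)-\lambda n\big), \tag{21}
$$

where $\phi\in C_c^\infty(0,\infty)$ is real. By (7), $e(\lambda)$ is the infimum over $b$ of the bottom of the Dirichlet spectrum of $\lambda(1-\partial_\eta^2)+(1-b/\cosh\eta)^2$ on the half line.

For the lower bound, take $g=t^{-1/2}\zeta(\ln t)$, with $\zeta$ a normalized half period of a sine on $[\ell,2\ell]$. Then $\int t^2g'^2dt=\frac14+\pi^2/\ell^2$. Also $R(t)/t\to\|\mathbf v\Psi\|$ as $t\to\infty$. So (17) and (3) give $\|\mathbf Lf\|^2\to\|\mathbf N\Psi\|^2$ as $\ell\to\infty$.

For any vector $\Theta$, the weight of $e^{-iHt}\Theta$ in the region $r\ge t$ tends to zero. To see this, note that $e^{iHt}e^{i\boldsymbol\xi\cdot\mathbf X/t}e^{-iHt}$ sends $\Theta(\mathbf p)$ to

$$
e^{it[H(\mathbf p)-H(\mathbf p-\boldsymbol\xi/t)]}\,\Theta(\mathbf p-\boldsymbol\xi/t),
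$$

which converges in norm to $e^{i\boldsymbol\xi\cdot\mathbf v}\Theta$. Thus the distribution of $\mathbf x/t$ converges weakly to that of $\mathbf v$, and $|\mathbf v|<1$.

Apply this to $\Psi$ and to the components of $\mathbf J\Psi$, which commutes with the evolution. As $\ell\to\infty$,

$$
\int_{r<t}|f|^2\to1,\qquad \int_{r<t}|\mathbf x\times\nabla_xf|^2\to\|\mathbf J\Psi\|^2 .
$$

Inside the cone $t/r>1$, so (18) implies $\limsup\int_{r<t}|\partial_\eta f|^2\le n$. The definition of $e(\lambda)$, used on each timelike hyperbola, gives

$$
e(\lambda)\int_{r<t}|f|^2\le\int g^2\,\frac{\delta(t)^2}{t^2}\,dt+\lambda\int_{r<t}|\partial_\eta f|^2 .
$$

Letting $\ell\to\infty$ and optimizing over $\lambda$, we conclude that $\limsup_{t\to\infty}\delta(t)/t\ge\epsilon_*(n)$.

To approach this bound, take $\mathcal K=L^2([m,\infty),dM)$ and a normalized $\chi\in C_c^\infty(m,\infty)$. For a pair $(\phi,b)$ as in (21), set

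$$
\Psi(\mathbf p,M)=\frac{\chi(M)\,\phi(\eta)}{M\sqrt{4\pi H}},\qquad|\mathbf p|=M\sinh\eta . \tag{22}
$$

As in [8], the packet is specified in velocity rather than momentum. The state is normalized because $d^3p/H=4\pi M^2d\nu$ for spherical functions. It has $\mathbf J\Psi=0$. Since $\mathbf N=i\sqrt H\,\nabla_p\sqrt H$ and $H\nabla_p\eta=\mathbf p/|\mathbf p|$, it has $n=\|\phi'\|^2$.

For the readout, embed $\mathcal K$ in $L^2(\mathbb R,dM)$ and measure $bT$, where $T=i\partial_M$. We have $T\Psi_t=e^{-iHt}(T+Bt)\Psi$, which is the operator of (1). Hence

$$
\frac{\delta(t)}t=\Big\|\Big(bB-1+\frac{bT}t\Big)\Psi\Big\|\ \longrightarrow\ \|(1-bB)\phi\| .
$$

Let $S$ be the set of all pairs $(k,z)=(\|\phi'\|^2,\|(1-bB)\phi\|^2)$. We have just realized each of them as $(n,\lim\delta^2/t^2)$. Direct sums of such clocks, with the label of the summand included in the readout, realize the convex hull of $S$.

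Let $z_*(n)$ be the infimum of $z$ over the points of this hull with $k\le n$. By (7), $k$ takes all values above 1 and no others. So $z_*$ is finite, convex and nonincreasing on $(1,\infty)$. At each $n>1$ it has a supporting line of slope $-\lambda\le0$. Every point of $S$ then obeys $z+\lambda k\ge z_*(n)+\lambda n$, whence $\epsilon_*(n)^2\ge z_*(n)$. The reverse inequality follows directly from (21). So the lower bound is approached.

It remains to estimate $\epsilon_*$. By (13) every point of $S$ satisfies $z\ge C^2/(k+\frac32)^2$. The right side is convex and decreasing in $k$, so $\epsilon_*(n)\ge C/(n+\frac32)$.

For $n>4$, choose $w$ in (4) with $\beta=\langle y^2/2\rangle$ and $K\sigma=C'<1$, where $C'$ is arbitrarily close to $C$. Dilate it so that $K=n-1$, and put

$$
\phi(\eta)=w(\eta)/\sinh\eta . \tag{23}
$$

Then $\|\phi'\|^2=n$. By (5), $\langle\eta\rangle^2\le4\sigma^2K$. Moreover

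$$
D(\eta)\le\langle(\eta-\sqrt{2\beta})^2\rangle\le\langle|\eta^2-2\beta|\rangle\le2\sigma .
$$

Thus $\langle\eta^2\rangle<6/K$, and $\langle B\rangle\ge1-\langle\eta^2\rangle/2\ge1-3/K$. As a function of $\eta^2/2$, $B$ has slope at most 1 in modulus, so $D(B)\le\sigma^2$. With $b=1/\langle B\rangle$ we obtain

$$
\|(1-bB)\phi\|=\frac{\sqrt{D(B)}}{\langle B\rangle}\le\frac{C'}{n-4}. \tag{24}
$$

This completes the proof of the second result.

**Theorem 2.** *Let $n>1$. The infimum of $\limsup_{t\to\infty}\delta(t)/t$, over all mass operators, all readouts and all states with $\|\mathbf N\Psi\|^2-\|\mathbf J\Psi\|^2\le n$, equals $\epsilon_*(n)$. Moreover*

$$
\frac C{n+3/2}\le\epsilon_*(n)\le\frac C{n-4}, \tag{25}
$$

*the upper bound holding for $n>4$.*

The states (22), (23) also show that $C$ is optimal in (2), (19) and (20). They have $Q\le n+\frac32$ by (3). As $n\to\infty$ the support of $\phi$ shrinks to $\eta=0$. If $\chi$ is also made narrow, then $E^2R^2/Q\to1$. Taking first $t_2=2t_1\to\infty$ and then $n\to\infty$ makes the ratio of the two sides tend to at most $C'/C$.

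For a clock that obeys (1) with $\bar\tau=\bar Bt$, the readout $\tau/\bar B$ has $\delta^2=D(\tau)/\bar B^2$. Theorem 2 then gives $D(B)\ge\bar B^2\epsilon_*(n)^2$. It also shows that, to leading order in $1/n$, no mechanism or measurement beats the calibrated operator (1) in the best state.

**Two quantum RFs.** Consider spinless frames $F^1,F^2$ with four-velocities $u_1,u_2$ on the unit hyperboloid. For one frame the velocity wave function is $\Phi(\mathbf u)=M\sqrt H\,\Psi(M\mathbf u)$, with the invariant measure $d^3u/\gamma$. On it $\mathbf N=i\gamma\nabla_u$, so

$$
|\mathbf N\Phi|^2-|\mathbf J\Phi|^2=|\partial_\eta\Phi|^2+|\mathbf J\Phi|^2/\sinh^2\eta .
$$

This is the squared gradient on the hyperboloid. For a joint state $\Phi(u_1,u_2)$ the two invariants are therefore $n_i=\|\nabla_i\Phi\|^2$.

In the model of [2], the passage to the rest frame of $F^1$ boosts $F^2$ by the velocity operator of $F^1$. Evolution in the proper time $\tau_1$ is then generated by $m_1+\sqrt{M_2^2+\mathbf p_{12}^2}$, where $\mathbf p_{12}$ is the boosted momentum. For each $u_1$ the boost is an isometry of the hyperboloid, so it preserves $n_2$. The variables of $F^1$ can be included in $\mathcal K$ as spectators, and the term $m_1$ does not affect readouts of $F^2$. Thus Theorems 1 and 2 apply to the transformed state with $t=\tau_1$. Theorem 2 holds with the value of $n_2$ computed in the original frame.

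For the proper time operator itself more is true. Its rate is $B_{12}=1/(u_1\cdot u_2)$, which is symmetric in the two frames. Fix $u_1$ and use geodesic polar coordinates for $u_2$ about it. Then $B_{12}=1/\cosh\eta$, where $\eta$ is the relative rapidity. Applying (21) to $|\Phi|$ on each ray and integrating gives

$$
\|(1-bB_{12})\Phi\|^2+\lambda n_2\ge e(\lambda).
$$

The same argument works with the frames interchanged. Minimizing over $b$ and optimizing over $\lambda$ proves the following.

**Theorem 3.** *For every joint state of two frames, entangled or not, and $n_0=\min(n_1,n_2)$,*

$$
\sqrt{\frac{D(B_{12})}{\langle B_{12}^2\rangle}}\ \ge\ \epsilon_*(n_0)\ \ge\ \frac C{n_0+3/2}. \tag{26}
$$

The constant is again optimal. Take $\Phi=\xi(u_1)\phi(\eta)/\sqrt{4\pi}$ times a fixed internal state, with $\phi$ from (23) and $\xi$ real and normalized. Then $n_2=n$ and $n_1=n+\|\nabla\xi\|^2$. The cross term in $n_1$ vanishes because $\int\phi^2du_2$ does not depend on $u_1$. By (7), $\|\nabla\xi\|^2$ can be any number above 1. So for any $n_2>4$ and $n_1>n_2+1$, (24) makes the left side of (26) at most $C'/(n_2-4)$.

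**Ticks as events.** Finally we drop the specific model. Following Toller [17], describe an event, such as a given tick of a clock, by a normalized POVM on Minkowski space. It is covariant under a continuous unitary representation of the Poincaré group or its covering. Spin is allowed, and $\mathbf N$ now denotes the full boost generator.

The outcome distribution has a density $\rho$. Indeed, the probability of a Lebesgue null set is continuous under translations of the state and has zero integral over them, so it vanishes.

We use the standard comparison of classical and quantum statistical distance [18]. Two states with densities $\rho,\rho'$ satisfy $|\langle\Psi,\Psi'\rangle|\le\int\sqrt{\rho\rho'}$. Hence $\|\sqrt\rho-\sqrt{\rho'}\|\le\|\Psi-\Psi'\|$. Let $\Psi'$ be $\Psi$ boosted by a small rapidity along an axis. Boosts preserve volume, so bounded difference quotients give

$$
\|\mathbf Lf\|\le\|\mathbf N\Psi\|,\qquad f=\sqrt\rho .
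$$

Decompose space-time into hyperbolas as before, now including $t<0$. For a normalized function on one hyperbola, the minimum of $\|(1-\mu t)f\|^2$ over real $\mu$ is $D(t)/\langle t^2\rangle$. So (9) and (14) imply, on every hyperbola and for every $\mu$,

$$
C\|f\|^3\le\|\partial_\eta f\|^2\,\|(1-\mu t)f\| .
$$

Hölder's inequality gives $C\le\|\mathbf Lf\|^2\|(1-\mu t)f\|$ on the whole space. Minimizing over $\mu$ yields a relation with no correction terms.

**Theorem 4.** *For every Poincaré covariant event and every state with finite $\langle t^2\rangle$ and $\|\mathbf N\Psi\|$,*

$$
\sqrt{D(t)}\ \|\mathbf N\Psi\|^2\ \ge\ C\,\sqrt{\langle t^2\rangle}. \tag{27}
$$

Here too $C$ cannot be increased. Take $L^2(d^4k)$ on the region $k^0\ge\sqrt{m^2+\mathbf k^2}$, with the event density given by the squared Fourier transform. Choose

$$
\Psi^{(\tau)}=\frac{e^{iM\tau}\chi(M)\,\phi(\eta)}{\sqrt{4\pi M^3}},\qquad k^0=M\cosh\eta,\quad|\mathbf k|=M\sinh\eta ,
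$$

with $\phi$ from (23). Then $\|\mathbf N\Psi^{(\tau)}\|^2=n$. The coordinate $t=-i\partial/\partial k^0$ acts as $t\Psi^{(\tau)}=e^{iM\tau}(t+\tau\gamma)\Psi^{(0)}$. So $D(t)/\langle t^2\rangle\to D(\gamma)/\langle\gamma^2\rangle$ as $\tau\to\infty$. On the support of $\phi$ we have $\gamma=1+\eta^2/2+O(n^{-2})$. Hence $n\sqrt{D(\gamma)/\langle\gamma^2\rangle}\to C'$ as $n\to\infty$.

The ordinary commutator relation gives only $D(t)D(N_i)\ge\langle x_i\rangle^2/4$. It is empty for a frame centred at the origin, whereas (27) is not.

## 4 Concluding Remarks

The growth of dispersion found in [2] for two clock models cannot be removed by any internal mechanism, entangled preparation or measurement. For a frame whose Lorentz invariant localization is $n$, the least long run relative error is $\epsilon_*(n)=C/n+O(n^{-2})$. In ordinary units the floor for a slow frame of mass $m$ is, to leading order,

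$$
\delta(t)\approx C\,t\,\Big(\frac{\hbar}{mcR}\Big)^2 .
$$

For a single strontium atom released with $R=10$ nm, the relative error is therefore at least $4\times10^{-20}$. Between two quantum RFs, the bound on the spread of the relative rate is set by the frame that is localized more tightly in units of its own Compton wavelength.

The restriction to internal readouts in Theorems 1 and 2 is essential. An outside observer who also measures the momentum can recover the lost precision [6]. Frames that receive signals, or move in external fields, are likewise outside those theorems.

Three questions remain open. We have characterized $C$ exactly, but enclosed its numerical value only by (6). The exact optimum at a finite running time, where the internal resolution also matters, has not been found. Our extremal states for two frames are entangled, and the optimum for independently prepared frames may be larger.
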